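\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\jm}{j_{\min}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{An effective transverse invariant in odd Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

In 2004 Plamenevskaya observed that a closed braid singles out a class in Khovanov homology \cite{kh}, and that this class is an invariant of the associated transverse link in the standard contact $S^3$ \cite{pl}. A transverse knot has two classical invariants, its smooth type and its self-linking number. An invariant is called \emph{effective} if it separates two transverse knots for which both agree. Such pairs exist by work of Birman and Menasco \cite{bm} and of Etnyre and Honda \cite{eh}, and knot Floer homology separates many of them \cite{not}. Whether Khovanov homology can do so is a long-standing question. Lipshitz, Ng and Sarkar proved that Plamenevskaya's class does not change under negative flypes, which account for many of the known pairs \cite{lns}.

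In 2007 Ozsv\'ath, Rasmussen and Szab\'o introduced odd Khovanov homology \cite{ors}. It agrees with Khovanov homology modulo $2$, and its signs come in two types, X and Y. Beier compared the two types and lifted Szab\'o's spectral sequence \cite{sz} to a spectral sequence over $\Z$ that starts in odd Khovanov homology \cite{be}. This raises the question of what the integral theory sees that its reduction modulo $2$ does not. In 2020 Montes de Oca defined the odd analogue $\psi$ of Plamenevskaya's class and proved that it is a transverse invariant \cite{mo}. He computed it for pairs with equal classical invariants, and its effectiveness remained open.

The purpose of this paper is to prove that $\psi$ is effective. For infinitely many knot types we give two transverse representatives with the same self-linking number such that $\psi$ is zero for one and has infinite order for the other (Theorem~\ref{main}). The smallest example has a diagram with $26$ crossings, and the proof uses no computer. The non-zero class survives on every page of Beier's spectral sequence. To our knowledge, no transverse invariant in a Khovanov-type homology was previously known to be effective. The effect is integral: both classes vanish modulo $2$, and the question for Plamenevskaya's original even class remains open.

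The proof has two parts. First, the two words $(\sigma_1^{-1}\sigma_2^{-1})^6$ and $(\sigma_2^{-1}\sigma_1^{-1})^6$ represent the same braid. We orient its strands alternately. Then the two diagrams give the classes $f_0+f_1$ and $f_0-f_1$ in a group $\Z f_0\oplus\Z f_1$. The relative sign comes from the difference between the types X and Y. Second, we construct a tangle whose insertion maps this group onto $\Z$, with both $f_0$ and $f_1$ going to generators. The two classes become $0$ and $\pm2$.

We use the description of extreme Khovanov homology by independence complexes due to Gonz\'alez-Meneses, Manch\'on and Silvero \cite{gms}. We also work in the next quantum degree, which Przytycki and Silvero studied for semiadequate diagrams \cite{ps}. The operators $\hat\delta$ below are those behind the module structure of Migdail and Wehrli \cite{mw}.

\section{Geometric preliminaries}

\begin{definition}
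A \emph{configuration} $C$ consists of finitely many disjoint circles in $S^2$ and finitely many disjoint arcs, which meet the circles exactly in their endpoints. The endpoints cut the circles into \emph{edges}. We write $|C|$ for the number of circles. Two arcs \emph{interlace} if their four endpoints alternate on one circle.

A \emph{state} is a set $A$ of arcs, and $C_A$ is the system of circles obtained by surgery along them. An arc $x\notin A$ is a \emph{split} at $A$ if both its ends lie on the same circle of $C_A$. Otherwise it is a \emph{merge}.
\end{definition}

A configuration is the $0$-smoothing of an unoriented link diagram, with one arc for each crossing. We do not distinguish the two. In an oriented diagram, a crossing is positive exactly when its $0$-smoothing respects the orientation. So the negative crossings form a state, the \emph{oriented state}, whose circles are the Seifert circles.

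We also use configurations in a horizontal strip with three endpoints on each side, numbered $1,2,3$ from the top. They are multiplied by juxtaposition, and $\cl(X)$ is the closure of $X$, formed as for braids. Let $1$ denote three horizontal strands. For $i=1,2$ let $e_i$ be the cap and cup at the positions $i,i+1$. The braid generator $\sigma_i$ is $1$ with an arc between the strands $i$ and $i+1$. Its inverse $\sigma_i^{-1}$ is $e_i$ with an arc from the cap to the cup.

\begin{definition}
Let
\[
Z=(\sigma_1^{-1}\sigma_2^{-1})^6,\qquad Z'=(\sigma_2^{-1}\sigma_1^{-1})^6 .
\]
The arcs of $Z$ are $k_1,\dots,k_{12}$ from left to right, with indices modulo $12$. Put $F_i=\{k_i,k_{i+3},k_{i+6},k_{i+9}\}$.
\end{definition}

Both words represent the square of the negative full twist, which is a central pure braid. The configuration $\cl(Z)$ has one circle, and $k_i$ interlaces exactly $k_{i-1}$ and $k_{i+1}$.

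\begin{definition}
Let $H_1$ and $R$ be the configurations in Figure~\ref{fig}. In $H_1$, the endpoints on strand $2$ belong, from left to right, to
\[
a_1,\ u,\ a_2,\ a_1,\ a_3,\ a_2,\ a_4,\ a_3,\ v,\ a_4 .
\]
In $R$ they belong to
\[
t_1,\ u',\ b_3,\ t_2,\ b_2,\ b_3,\ b_1,\ b_2,\ v',\ b_1 .
\]
The arcs $u,u'$ go to strand $1$, the arcs $v,v'$ go to strand $3$, and $t_1,t_2$ go to a circle $t$ between strands $2$ and $3$. The arcs $a_2,a_4,b_1,b_3$ lie above strand $2$, and $a_1,a_3,b_2$ lie below it.

For $r\ge1$ we obtain $H_r$ from $H_1$ by replacing $a_2$ with $r$ parallel arcs. We set
\[
D_r=\cl(Z\,H_r\,R),\qquad D'_r=\cl(Z'H_r\,R).
\]
\end{definition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.48]
\draw[very thick] (0,2.7)--(22,2.7);
\draw[very thick] (0,0)--(22,0);
\draw[very thick] (0,-2.7)--(22,-2.7);
\node[left] at (0,2.7) {$1$};
\node[left] at (0,0) {$2$};
\node[left] at (0,-2.7) {$3$};
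\draw[dotted] (11,-3.2)--(11,3.2);
\draw (2,0)--(2,2.7); \node[left] at (2,1.6) {$u$};
\draw (9,0)--(9,-2.7); \node[right] at (9,-1.6) {$v$};
\draw (1,0) arc (180:360:1.5); \node at (2.5,-2) {$a_1$};
\draw (3,0) arc (180:0:1.5); \node at (4.5,2) {$a_2$};
\draw (5,0) arc (180:360:1.5); \node at (6.5,-2) {$a_3$};
\draw (7,0) arc (180:0:1.5); \node at (8.5,2) {$a_4$};
\draw[very thick] (13.5,-1.7) ellipse (2 and 0.55);
\node at (13.5,-1.7) {$t$};
\draw (12,0)--(12,-1.34); \node[right] at (11.9,-0.6) {$t_1$};
\draw (15,0)--(15,-1.34); \node[left] at (15.1,-0.6) {$t_2$};
\draw (13,0)--(13,2.7); \node[left] at (13,1.6) {$u'$};
\draw (20,0)--(20,-2.7); \node[right] at (20,-1.6) {$v'$};
\draw (14,0) arc (180:0:1.5); \node at (15.5,2) {$b_3$};
\draw (16,0) arc (180:360:1.5); \node at (17.5,-2) {$b_2$};
\draw (18,0) arc (180:0:1.5); \node at (19.5,2) {$b_1$};
\node at (5.5,-3.6) {$H_1$};
\node at (16.5,-3.6) {$R$};
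\end{tikzpicture}
\caption{The configuration $H_1R$. Each thin arc stands for a crossing.}
\label{fig}
\end{figure}

\begin{definition}
A state $A$ of a strip configuration $B$ is \emph{regular} if $B_A$ consists of three horizontal strands and $|A|-1$ closed circles, and every crossing of $B$ joins one of these closed circles to a strand.
\end{definition}

The state $\rho=\{b_1,t_1,t_2\}$ of $R$ is regular. One closed circle lies between strands $1$ and $2$ and meets $t_1,t_2,u',b_3$. The other lies between strands $2$ and $3$ and meets $b_1,b_2,v'$. The state $\alpha=\{a_1,a_4\}\cup\rho$ of $H_rR$ is regular too. Its two further circles meet $a_1$, $u$ and the copies of $a_2$, and $a_4,a_3,v$, respectively.

\begin{lemma}\label{diagrams}
Let $r$ be even. Then $D_r$ and $D'_r$ are diagrams of the same knot $K_r$. They can be oriented so that, at both ends of $H_rR$, strands $1$ and $3$ run to the right and strand $2$ runs to the left. The oriented state of $D_r$ is then $F_2\cup\alpha$, and that of $D'_r$ also meets $H_rR$ in $\alpha$. Each diagram has $9$ negative crossings, $15+r$ positive crossings and $9$ Seifert circles.
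\end{lemma}

\begin{proof}
The diagrams differ by braid relations turning $Z'$ into $Z$. To count components we follow the link through $H_r$ and $R$, using these rules:
\begin{itemize}
\item at an arc with both ends on strand $2$, it jumps to the other end and reverses its direction;
\item at $u,v,u',v'$, it changes the strand and keeps its direction;
\item the pair $t_1,t_2$ connects the edges as the smoothing at $\{t_1,t_2\}$ does;
\item an even number of parallel arcs can be ignored.
\end{itemize}
We find that $H_r$ connects its endpoints as $e_1$ does, that $R$ exchanges positions $1$ and $3$, and that neither contains a closed component. Since $Z$ is pure, the closure is a knot.

Orient the three strands of $(H_rR)_\alpha$ alternately. Each closed circle lies between two oppositely oriented strands, so it can be oriented parallel to both. This orients the tangle $H_rR$ with oriented state $\alpha$. In $Z$ and in $Z'$, a crossing is negative exactly when its two strands are parallel, which happens at the positions $2,5,8,11$. These four arcs are splits and do not interlace, so there are $1+4+4$ Seifert circles.
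\end{proof}

\section{Construction of the odd Plamenevskaya invariant}

We recall the reduced odd Khovanov complex from \cite{ors}; see also \cite[Sections 3 and 4]{be}. Let $V(C_A)$ be the group of integer combinations of the circles of $C_A$ with coefficient sum $0$, and let
\[
\Gamma(C)=\bigoplus_A\Lambda V(C_A).
\]
A merge induces the map that identifies the two circles. A split induces exterior multiplication with the difference of the two new circles, whose order is fixed by an orientation of the arc. The differential $\partial$ is the sum of these maps, multiplied by signs which form an \emph{edge assignment}.

The product of the four signs around a square of the cube of states is $-1$ if the square commutes and $+1$ if it anticommutes. There is one exception. For two interlacing arcs on one circle, a \emph{ladybug}, both composites are zero. There are two kinds of oriented ladybugs. An edge assignment of type X has product $+1$ on the first kind and $-1$ on the second. For type Y it is the other way round. We need two facts from \cite{ors,be}.
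\begin{enumerate}
\item[(E1)] Changing the orientations of the arcs, or the edge assignment within its type, changes the complex only by one sign for each state.
\item[(E2)] If $C'$ is the image of $C$ under a reflection of $S^2$, then matching corresponding circles identifies the type Y complex of $C'$ with the type X complex of $C$.
\end{enumerate}
We use type Y unless we say otherwise. Our arguments apply equally to type X.

We give $\Lambda^mV(C_A)$ the \emph{degree} $j=|A|+|C_A|-1-2m$. It is preserved by $\partial$. We write $\Gamma^j(C)$ for the part of degree $j$ and $\Kh^j(C)$ for its total cohomology. For an oriented diagram with $n_\pm$ positive and negative crossings, the gradings $h=|A|-n_-$ and $q=j+n_+-2n_-$ give the reduced odd Khovanov homology $\Kh^{h,q}_{\mathrm{odd}}$. The unreduced complex is a direct sum of two shifted copies of the reduced one, so nothing is lost by this choice.

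Let $[A]$ be a generator of the top exterior power of $V(C_A)$. Then
\begin{equation}\label{top}
\deg[A]=|A|-|C_A|+1,\qquad
\partial[A]=\sum_{x\text{ a split at }A}\pm[A\cup\{x\}].
\end{equation}
Adding a split to $A$ preserves $\deg[A]$, and adding a merge raises it by $2$. Hence the lowest degree in $\Gamma(C)$ is $\jm(C)=1-|C|$, and all degrees have the parity of $\jm(C)$.

Each edge $e$ gives a variable $x_e$, which at the state $A$ stands for the circle containing $e$. For a difference $\delta=x_e-x_{e'}$ define
\[
\hat\delta(\omega)=(-1)^{(|A|+|C_A|-|C|)/2}\,\delta\wedge\omega,
\qquad \omega\in\Lambda V(C_A).
\]
The exponent counts the splits on a path from $\emptyset$ to $A$. So $\hat\delta$ is a chain map of degree $-2$.

We write $C\simeq C'\{n\}$ if $C$ and $C'$ are related by Reidemeister moves that induce $\Kh^j(C)\cong\Kh^{j-n}(C')$. The third move has $n=0$. The first two moves take the following forms, where the small discs involved are empty.
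\begin{enumerate}
\item[(M1)] A circle containing only one endpoint is deleted, together with the arc. Here $n=-1$.
\item[(M2)] An arc whose endpoints are adjacent on a circle is deleted. Here $n=2$.
\item[(M3)] Suppose there is exactly one endpoint between the two ends of an arc $x$, and it belongs to an arc $y$ on the other side of the circle. Delete $x$, do surgery along $y$ and delete $y$. We call this the move $(x,y)$. Here $n=1$.
\end{enumerate}

\begin{lemma}[Locality]\label{local}
Let $C$ and $C'$ differ by Reidemeister moves inside a disc. Then the induced isomorphism commutes up to sign with
\begin{enumerate}
\item the inclusion of the states containing a given arc outside the disc, and the projection to the states not containing it;
\item the inclusion given by adding a separate circle outside the disc;
\item the maps $\hat\delta$ for edges outside the disc, with a sign that does not depend on $\delta$.
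\end{enumerate}
\end{lemma}

\begin{proof}
The isomorphisms in \cite{ors} and \cite[Section 4]{be} are composed of inclusions of subcomplexes, projections to quotient complexes, and maps $\omega\mapsto\pm\omega$ between states with the same circles. None of these changes the state of an outside arc. On the states with a prescribed outside part they restrict to the corresponding maps for the smoothed diagram. This gives the first two claims.

All the subcomplexes involved are stable under $\hat\delta$. The maps $\omega\mapsto\pm\omega$ change the exponent in the definition of $\hat\delta$ by a constant. This gives the third claim.
\end{proof}

\begin{definition}
Let $D$ be an oriented diagram with oriented state $A$. Every positive crossing joins two different Seifert circles, so $[A]$ is a cocycle by \eqref{top}. We denote its class by $\psi(D)$. It is defined up to sign.
\end{definition}

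A closed braid with $n$ strands and writhe $w$ determines a transverse link with self-linking number $w-n$.

\begin{theorem}[Montes de Oca \cite{mo}]\label{invariance}
If two closed braids represent the same transverse link, then there is an isomorphism of their odd Khovanov homologies that takes $\psi$ to $\pm\psi$.
\end{theorem}

We may therefore write $\psi(T)$ for a transverse link $T$. We want to work with diagrams that are not closed braids. For the even class this is done in \cite{lns}.

\begin{lemma}\label{vogel}
Every connected oriented diagram $D$ is related by Reidemeister moves to a closed braid $\beta$ with the same writhe and the same number of Seifert circles, such that the induced isomorphism takes $\psi(D)$ to $\pm\psi(\beta)$.
\end{lemma}

\begin{proof}
Vogel's algorithm \cite{vo} produces $\beta$ by second Reidemeister moves between two different, incoherently oriented Seifert circles. Such a move preserves the writhe and the number of Seifert circles. It adds a negative crossing $x$ and a positive crossing $y$.

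Let $A$ be the oriented state before the move. Afterwards the oriented state is $A\cup\{x\}$, while $A\cup\{y\}$ has the old Seifert circles. At the state $A$ of the new diagram, the two Seifert circles are joined into one. No old crossing connects them, because they are incoherent. So $x$ and $y$ are the only splits at $A$, and
\[
\partial[A]=\pm[A\cup\{x\}]\pm[A\cup\{y\}].
\]
The isomorphism of the move $(x,y)$ sends the cocycle $[A\cup\{y\}]$ to the old cocycle $\pm[A]$.
\end{proof}

\begin{theorem}\label{main}
For every even $r\ge2$ there are transverse knots $T_r$ and $T'_r$, both closed $9$-braids, with the same oriented knot type $K_r$ and the same self-linking number $r-3$, such that
\[
\psi(T'_r)=0
\qquad\text{and}\qquad
\psi(T_r)=\pm2\in\Kh^{0,r-2}_{\mathrm{odd}}(K_r)\cong\Z .
\]
The reduced odd Khovanov homology of $K_r$ vanishes for $q<r-2$, so the knots $K_r$ are pairwise distinct. In particular, $\psi$ is an effective transverse invariant.
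\end{theorem}

In the next section we reduce this theorem to two computations.

\section{The lowest degree}

The \emph{Lando graph} $G(C)$ has as vertices the arcs with both ends on the same circle of $C$. Two of them are adjacent if they interlace. For a graph $G$, let $\Ind(G)$ be the simplicial complex of independent sets.

\begin{lemma}[cf.\ \cite{gms}]\label{lando}
The complex $\Gamma^{\jm(C)}(C)$ is the augmented cochain complex of $\Ind(G(C))$, with $[A]$ dual to the simplex $A$.
\end{lemma}

\begin{proof}
By \eqref{top}, the generators of degree $\jm(C)$ are the $[A]$ for which $A$ is reached from $\emptyset$ by splits alone. These are the independent sets. The corresponding part of the cube is star-shaped and its squares anticommute. So after changing the signs of the generators, the signs in $\partial$ are the simplicial ones.
\end{proof}

We use the following standard facts \cite{en,ko}.
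\begin{enumerate}
\item[(I1)] If $x\neq y$ and every neighbour of $x$ is a neighbour of $y$, then $\Ind(G)\simeq\Ind(G-y)$. If $x$ has $y$ as its only neighbour, then $\Ind(G)$ is homotopy equivalent to the suspension of $\Ind(G')$, where $G'$ arises by deleting $y$ and all its neighbours.
\item[(I2)] Let $P_n$ be the path with vertices $1,\dots,n$. For $n\equiv1\pmod3$ the complex $\Ind(P_n)$ is contractible. For $n=3m-1$ and $n=3m$ it deformation retracts to the sphere $\{1,2\}*\{4,5\}*\dots*\{3m-2,3m-1\}$. Hence a maximal independent set consisting of one vertex from each of these pairs gives a generator of the cohomology.
\item[(I3)] The independence complex of a $12$-cycle is homotopy equivalent to $S^3\vee S^3$.
\end{enumerate}

Let $A$ be a regular state of a strip configuration $B$. Let $X$ be any strip configuration, and put $j=\jm(\cl(X))$. The states of $\cl(XB)$ that contain $A$ span a subcomplex. Every other arc of $B$ is a merge at $A$. So in degree $j+1$ this subcomplex involves only states that meet $B$ exactly in $A$, and it is a copy of $\Gamma^j(\cl(X))$. We obtain a homomorphism
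\[
\iota\colon\Kh^j(\cl(X))\to\Kh^{j+1}(\cl(XB)),\qquad
\iota[S]=\pm[S\cup A].
\]

\begin{lemma}\label{natural}
Suppose that $X\simeq X'\{0\}$ by moves inside the strip and that $\jm(\cl(X))=\jm(\cl(X'))$. Then the induced isomorphisms commute with $\iota$ up to sign.
\end{lemma}

\begin{proof}
Let $B'$ be $B$ with the crossings in $A$ smoothed as in the state $A$. The map $\iota$ is the composite of three maps. The first adds the closed circles of $B_A$ and multiplies by the difference of each of them and a strand. The second is the inverse of the projection $\Gamma^{j+1-|A|}(\cl(XB'))\to\Gamma^{j+1-|A|}(\cl(XB_A))$, which is bijective for both $X$ and $X'$. The third is the inclusion of the states containing $A$. Lemma~\ref{local} applies to each of them.
\end{proof}

Let $f_i\in\Kh^0(\cl(Z))$ be the class of the cocycle $[F_i]$. Orient $\cl(Z)$ and $\cl(Z')$ alternately, as in Lemma~\ref{diagrams}. Let $\Phi$ denote the isomorphisms induced by a fixed sequence of braid relations from $Z'$ to $Z$.

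\begin{theorem}\label{twist}
For a suitable choice of the signs of $f_0$ and $f_1$,
\[
\psi(\cl(Z))=\pm(f_0+f_1),\qquad \Phi\,\psi(\cl(Z'))=\pm(f_0-f_1).
\]
\end{theorem}

\begin{theorem}\label{box}
For every $r\ge1$ we have $\Kh^j(D_r)=0$ for $j<1$ and $\Kh^1(D_r)\cong\Z$. The map $\iota$ defined by the regular state $\alpha$ of $H_rR$ sends each of $f_0$ and $f_1$ to a generator.
\end{theorem}

The proofs occupy the next two sections.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{diagrams},
\[
\psi(D_r)=\pm\iota\,\psi(\cl(Z)),\qquad \psi(D'_r)=\pm\iota\,\psi(\cl(Z')).
\]
Lemma~\ref{natural} and Theorem~\ref{twist} give
\[
\psi(D_r)=\pm(\iota f_0+\iota f_1),\qquad
\Phi\,\psi(D'_r)=\pm(\iota f_0-\iota f_1).
\]
By Theorem~\ref{box}, one of these two elements of $\Kh^1(D_r)\cong\Z$ is $0$ and the other is $\pm2$. The group lies in $h=0$ and $q=1+(15+r)-18=r-2$.

Apply Lemma~\ref{vogel} to both diagrams. We obtain two closed braids with $9$ strands and writhe $6+r$. Let $T_r$ be the one with non-zero class and $T'_r$ the other.
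\end{proof}

\section{Dependence on the edge assignment}

In this section we prove Theorem~\ref{twist}. Let $x_1,x_2,x_3$ be the variables of the three edges that close up $Z$, and put
\[
c=x_1-x_2,\qquad c'=x_2-x_3 .
\]
We use the same letters for $Z'$.

\begin{lemma}\label{theta}
For each of the types X and Y, the part of $\Kh^2(\cl(Z))$ represented by states with four arcs is infinite cyclic. Let $\Theta$ be a generator. Then $\hat c\,\Theta=\pm f_1$ and $\hat c'\Theta=\pm f_0$, and
\[
f_2=\pm(\hat c+\kappa\,\hat c')\,\Theta
\]
for some $\kappa\in\{1,-1\}$. The signs $\kappa$ for the two types are opposite.
\end{lemma}

\begin{proof}
The rotation of $\cl(Z)$ by $\pi$ takes $k_i$ to $k_{i+6}$. By (E1) we may orient the arcs invariantly under this rotation, in the same way for both types.

Let $\xi_i$ be the difference of the variables of the two edges at an endpoint of $k_i$, ordered so that the split along $k_i$ is multiplication with $\xi_i$. It vanishes at the states not containing $k_i$. At an independent set $A$, the $\xi_i$ with $k_i\in A$ form a basis of $V$. By (E1) we may assume that the edge assignment is $+1$ between independent sets. Then the complex in degree $0$ is literally the same for both types.

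\emph{Degree $0$.} Put $g_i=\xi_{i+3}\wedge\xi_{i+6}\wedge\xi_{i+9}$, regarded as an element at the state $F_i$, and fix the sign of $f_i$ by $f_i=\xi_i\wedge g_i$. Let $\Sigma_l$ be the join of the four pairs $\{k_{l+3m},k_{l+3m+1}\}$, $m=0,1,2,3$. It is a $3$-sphere in the independence complex. On $(\Sigma_2,\Sigma_1)$ the classes $f_0,f_1,f_2$ take the values
\[
(\pm1,0),\qquad(0,\pm1),\qquad(\pm1,\pm1).
\]
By (I3), $f_0$ and $f_1$ form a basis, and
\begin{equation}\label{facets}
f_2=\epsilon_0f_0+\epsilon_1f_1
\end{equation}
with signs $\epsilon_0,\epsilon_1$ that do not depend on the type.

\emph{Degree $2$.} A state that contains a path on four vertices of the Lando graph, or two edges in different components, has $\deg[A]\ge4$. So the generators of degree $2$ fall into three families. In each of them $I$ runs through the independent sets of the indicated path.
\begin{itemize}
\item $\mathcal V_i$: at the state $\{k_i\}\cup I$, the product of the $\xi_l$ with $k_l\in I$. The path is $k_{i+2},\dots,k_{i+10}$.
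\item $\mathcal E_i$: the elements $[\{k_i,k_{i+1}\}\cup I]$. The path is $k_{i+3},\dots,k_{i+10}$.
\item $\mathcal S_i$: the elements $[\{k_{i-1},k_i,k_{i+1}\}\cup I]$. The path is $k_{i+3},\dots,k_{i+9}$.
\end{itemize}
The $\mathcal S_i$ span a subcomplex, and so do the $\mathcal S_i$ and $\mathcal E_i$ together. In the associated graded complex each family is the cochain complex of the independence complex of its path. We change signs at the states of $\mathcal E_i$ so that the edge assignment is $+1$ within $\mathcal E_i$.

Now apply (I2) to the paths $P_9$, $P_8$ and $P_7$. The complex $\mathcal S_i$ is acyclic. The cohomology of $\mathcal V_i$ is generated by $g_i$. The cohomology of $\mathcal E_i$ is generated by the class $\eta_i$ of $\xi_{i+3}\wedge\xi_{i+6}\wedge\xi_{i+9}$, which lies at a state with five arcs. Evaluation on the join of three pairs shows that $\xi_{i+4}\wedge\xi_{i+7}\wedge\xi_{i+10}$ represents $-\eta_i$ in $\mathcal E_i$. So the group we want is the kernel of the connecting map $\bigoplus\Z g_i\to\bigoplus\Z\eta_i$.

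Let $\mu_i$ be the value of the edge assignment on $\{k_i\}\to\{k_i,k_{i+1}\}$, and let $\nu_i$ be its value on $\{k_{i+1}\}\to\{k_i,k_{i+1}\}$. These merges commute with the splits along the arcs of $I$. So after adding $I$ the values become $(-1)^{|I|}\mu_i$ and $(-1)^{|I|}\nu_i$.

Every arc outside $F_i$ interlaces exactly one arc $k_l\in F_i$, and its merge sets $\xi_l=0$. Hence only $k_{i+1}$ and $k_{i-1}$ act non-trivially on $g_i$, and the connecting map is
\[
g_i\longmapsto-\mu_i\eta_i+\nu_{i-1}\eta_{i-1}.
\]
Thus $\sum\theta_ig_i$ lies in the kernel exactly when
\[
\theta_{i+1}=\lambda_i\theta_i\quad\text{for all }i,\qquad\text{where }\lambda_i=\mu_i\nu_i .
\]
The sign $\lambda_i$ is the product of the edge assignment around the ladybug $\{k_i,k_{i+1}\}$. Our choice of orientations gives $\lambda_{i+6}=\lambda_i$, so $\prod_i\lambda_i=1$. The kernel is therefore infinite cyclic. A generator $\Theta$ is represented by $\sum\theta_ig_i$, with all $\theta_i=\pm1$, plus terms in the $\mathcal E_l$ and $\mathcal S_l$.

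\emph{The operators.} The map $\hat\xi_i$ kills the terms in $\mathcal E_l$ and $\mathcal S_l$, since they are top exterior powers. It kills $g_l$ for $l\ne i$, because either $k_i\notin F_l$ or $\xi_i$ is a factor of $g_l$. Hence $\hat\xi_i\Theta=\theta_if_i$, and \eqref{facets} becomes
\[
f_2=\pm\bigl(\hat\xi_1+\epsilon_0\epsilon_1\lambda_0\,\hat\xi_0\bigr)\Theta .
\]
The closing edges $1$ and $2$ meet at an endpoint of $k_1$. The closing edges $2$ and $3$ meet at an endpoint of $k_{12}=k_0$. So $c=\pm\xi_1$ and $c'=\pm\xi_0$, with signs that do not depend on the type. Since $\lambda_0$ has opposite values for the two types, so does $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twist}]
Let $\Theta$ and $\kappa$ belong to type Y. The oriented state of $\cl(Z)$ is $F_2$, so
\[
\psi(\cl(Z))=\pm(\hat c+\kappa\hat c')\,\Theta .
\]
The configuration $\cl(Z')$ is the image of $\cl(Z)$ under the reflection that exchanges strands $1$ and $3$. This reflection matches the oriented states and sends $(c,c')$ to $(-c',-c)$. By (E2), the type Y complex of $\cl(Z')$ is the type X complex of $\cl(Z)$. So Lemma~\ref{theta} gives
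\[
\psi(\cl(Z'))=\pm(\hat c-\kappa\hat c')\,\Theta',
\]
where $\Theta'$ generates the corresponding infinite cyclic group for $Z'$.

The map $\Phi$ preserves the degree and the number of arcs in a state, so $\Phi\Theta'=\pm\Theta$. By Lemma~\ref{local} it commutes with $\hat c$ and $\hat c'$ up to one common sign. Therefore
\[
\Phi\,\psi(\cl(Z'))=\pm(\hat c-\kappa\hat c')\,\Theta .
\]
Choose the signs so that $f_1=\hat c\,\Theta$ and $f_0=\kappa\hat c'\Theta$.
\end{proof}

\section{\texorpdfstring{$\Kh^1(D_r)\cong\Z$}{Kh1(Dr)=Z}}

We now prove Theorem~\ref{box}. The signs of the edge assignment will play no role. We begin with some local moves. For $\{i,l\}=\{1,2\}$ we have
\begin{equation}\label{moves}
\begin{aligned}
\sigma_l^{-1}\sigma_i^{-1}e_l&\simeq e_ie_l\{1\}, &
\sigma_i^{-1}e_i&\simeq e_i\{-1\},\\
e_i\sigma_l\sigma_i&\simeq e_ie_l\{1\}, &
e_i\sigma_i&\simeq e_i\{2\}.
\end{aligned}
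\end{equation}
Applying the two rules in the first line alternately gives $(\sigma_1^{-1}\sigma_2^{-1})^3e_1\simeq e_1\{0\}$. By symmetry and the centrality of $Z$ it follows that
\begin{equation}\label{untwist}
Ze_i\simeq e_i\{0\},\qquad Z\sigma_1e_2\simeq\sigma_1e_2\{0\}.
\end{equation}

\begin{lemma}\label{vanish}
The group $\Kh^j(\cl(ZER))$ vanishes in the following cases:
\begin{enumerate}
\item $E=1$ and $j\le0$;
\item $E\in\{e_1,e_2\}$ and $j\le1$;
\item $E\in\{e_1e_2,e_2e_1\}$ and $j\le-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Here $\jm=-1$, so only $j=-1$ has to be considered. The Lando graph consists of the cycle $k_1,\dots,k_{12}$, the path $u',v',b_1,b_2,b_3$, and the two edges $u'k_1$ and $v'k_{12}$. We apply (I1) three times:
\begin{itemize}
\item The leaf $b_3$ removes $b_1,b_2,b_3$.
\item The neighbours $k_1,v'$ of $u'$ are neighbours of $k_{12}$, so $k_{12}$ can be deleted.
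\item The leaf $v'$ removes $v',u',k_1$.
\end{itemize}
What remains is the path $k_2,\dots,k_{11}$. Its independence complex is contractible by (I2).

2. By \eqref{untwist} we may omit $Z$. In $\cl(e_1R)$, apply the moves $(u',t_1)$ and $(t_2,b_3)$, then (M1) to $b_2$, and then the move $(b_1,v')$. The shifts add up to $1+1-1+1=2$.

In $\cl(e_2R)$, apply the move $(v',b_1)$, then (M1) to $b_2$ and to $u'$, then the move $(b_3,t_2)$, and finally (M2) to $t_1$. The shifts add up to $1-1-1+1+2=2$.

In both cases a single circle remains, so the cohomology is concentrated in degree $2$.

3. Again we may omit $Z$, and $\cl(ER)$ has $\jm=-1$.
\end{proof}

\begin{lemma}\label{gen}
Let $(X,F)$ be $(e_1\sigma_2,F_0)$ or $(\sigma_1e_2,F_1)$. Then $\Kh^0(\cl(ZXR))$ is infinite cyclic and is generated by $[F\cup\rho]$.
\end{lemma}

\begin{proof}
We first remove $Z$. Both $\cl(ZX)$ and $\cl(X)$ have two circles, so $\jm=-1$ for both. The Lando graph of $\cl(ZX)$ is the path $k_2,\dots,k_{12}$ in the first case and the path $k_1,\dots,k_{11}$ in the second. By (I2), $[F]$ generates $\Kh^{-1}(\cl(ZX))\cong\Z$. The Lando graph of $\cl(X)$ is empty, so $[\emptyset]$ generates $\Kh^{-1}(\cl(X))$.

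Hence the isomorphism given by \eqref{untwist} takes $[F]$ to $\pm[\emptyset]$. By Lemma~\ref{natural}, applied to the regular state $\rho$ of $R$, it takes $[F\cup\rho]$ to $\pm[\rho]$. It remains to show that $[\rho]$ generates $\Kh^0(\cl(XR))\cong\Z$.

Let $R_0$ be $R$ without the circle $t$ and the arcs $t_1,t_2$. The move $(b_3,b_2)$, followed by (M1) on $b_1$, gives $R_0\simeq\sigma_1\sigma_2\{0\}$. By the second line of \eqref{moves}, $\cl(XR_0)$ then reduces to a single circle with shift $3$. So its cohomology is concentrated in degree $3$.

Filter $\Gamma(\cl(XR))$ by the intersection of a state with $\{t_1,t_2\}$. The part where this intersection is empty is the complex of $\cl(XR_0)$ with an extra circle. Its cohomology lies in degrees $2$ and $4$. Each part with exactly one of the two arcs is the complex of $\cl(XR_0)$ shifted by $1$. Its cohomology lies in degree $4$. So $\Kh^0(\cl(XR))$ is the cohomology of the subcomplex of states containing both $t_1$ and $t_2$.

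This subcomplex belongs to a configuration with three circles and is shifted by $2$. So $0$ is its lowest degree, and Lemma~\ref{lando} applies. The Lando graph is the edge $b_1b_2$ for $X=e_1\sigma_2$, and the path $v',b_1,b_2$ for $X=\sigma_1e_2$. In both cases the cohomology is $\Z$, and $\{b_1\}$ gives a generator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{box}]
We first take $r=1$. Smoothing $H_1$ at a set $S$ of its arcs gives a crossingless tangle $E_S$ together with $m_S$ closed circles. Put $w(S)=|S|-m_S$. We call the subquotient of $\Gamma(D_1)$ spanned by the states that meet $H_1$ exactly in $S$ the \emph{layer} of $S$. In degree $j$ it is a direct sum of complexes
\[
\Gamma^{\,j-w(S)-2i}(\cl(ZE_SR)),\qquad i\ge0 .
\]
The function $w$ does not decrease when $S$ grows, and
\[
\begin{gathered}
w(\emptyset)=0,\qquad w(\{u\})=w(\{v\})=1,\qquad w(\{u,v\})=2,\\
w(\{u,v,a_1\})=w(\{u,v,a_4\})=3 .
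\end{gathered}
\]
Moreover $E_S\in\{1,e_1,e_2\}$ unless $S$ contains both $u$ and $v$. So Lemma~\ref{vanish} has two consequences.
\begin{enumerate}
\item[(L1)] Every layer is acyclic in all degrees $j\le0$.
\item[(L2)] In degree $1$, the layer of a set $S$ that meets $\{u,v\}$ is acyclic, unless $u,v\in S$ and $a_1,a_4\notin S$.
\end{enumerate}
By (L1), $\Kh^j(D_1)=0$ for $j<1$. We now compute in degree $1$.

\emph{Step 1.} Let $Y$ be the subcomplex of states that contain $u$ or $v$. The quotient is the complex of $D_1$ with $u$ and $v$ deleted. There the move $(a_1,a_2)$, then (M1) on $a_3$ and (M2) on $a_4$, lead to $\cl(ZR)\{2\}$. This is acyclic in degree $1$ by Lemma~\ref{vanish}. So $Y\to\Gamma(D_1)$ is a quasi-isomorphism in degree $1$.

\emph{Step 2.} Let $Y'$ be the quotient of $Y$ by the states containing $a_1$ or $a_4$. By (L2), $Y\to Y'$ is a quasi-isomorphism in degree $1$.

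\emph{Step 3.} Let $W$ be formed by the three layers $\{u\}$, $\{v\}$ and $\{u,v\}$. It is acyclic in degrees $j\le0$ by (L1). It has the subcomplexes
\[
W_u=\Gamma(\cl(Ze_1\sigma_2R))\{1\},\qquad
W_v=\Gamma(\cl(Z\sigma_1e_2R))\{1\},
\]
spanned by the states containing $u$ and $v$, respectively. Both quotients are single layers, and they are acyclic in degree $1$ by (L2). By Lemma~\ref{gen}, the cohomology of $W$ in degree $1$ is therefore $\Z$, and each of
\[
[F_0\cup\{u\}\cup\rho],\qquad [F_1\cup\{v\}\cup\rho]
\]
is a generator.

\emph{Step 4.} Filter $Y'$ by the intersection of a state with $\{a_2,a_3\}$.
\begin{itemize}
\item The part where the intersection is empty is $W$.
\item The part with both arcs is $W\{2\}$, which is acyclic in degree $1$.
\item Each part with one arc is $W$ with an extra circle, shifted by $1$. Its cohomology in degree $1$ is $\Z$, and the split from $W$ is an isomorphism onto it.
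\end{itemize}
So the cohomology of $Y'$ in degree $1$ is the cokernel of $(\pm1,\pm1)\colon\Z\to\Z^2$. This proves $\Kh^1(D_1)\cong\Z$. It also shows that each of the cocycles
\[
\gamma_0=[F_0\cup\{u,a_3\}\cup\rho],\qquad
\gamma_1=[F_1\cup\{v,a_2\}\cup\rho]
\]
of $Y$ is a generator.

\emph{Step 5.} It remains to compare $\iota f_i$ with $\gamma_i$. Write $[S]_i=[F_i\cup S\cup\rho]$, so that $\iota f_i=\pm[a_1,a_4]_i$. At the states below, all remaining arcs of $Z$ and of $R$ are merges. The arc $v$ interlaces $k_{12}\in F_0$, and $u$ interlaces $k_1\in F_1$. Formula \eqref{top} therefore gives
\begin{align*}
\partial[a_1]_0&=\pm[a_1,a_4]_0\pm[a_1,a_3]_0, &
\partial[a_3]_0&=\pm[a_1,a_3]_0\pm[u,a_3]_0,\\
\partial[a_4]_1&=\pm[a_1,a_4]_1\pm[a_2,a_4]_1, &
\partial[a_2]_1&=\pm[a_2,a_4]_1\pm[v,a_2]_1 .
\end{align*}
Hence $\iota f_0=\pm\gamma_0$ and $\iota f_1=\pm\gamma_1$ in cohomology. This proves the theorem for $r=1$.

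Now let $r\ge2$. Deleting the outermost copy of $a_2$ gives a projection $\Gamma(D_r)\to\Gamma(D_{r-1})$, which commutes with $\iota$ up to sign. In its kernel this copy is surgered, and the other $r-1$ copies can be removed one after another by (M2). What remains is the subcomplex of $\Gamma(D_1)$ of states containing $a_2$, shifted by $2(r-1)$. By (L1) the kernel is acyclic in degrees $j\le1$. So the projection induces an isomorphism in these degrees, and the theorem follows by induction on $r$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{The invariant in the spectral sequence}

On the unreduced complex of type Y, Beier defines a differential $d=\sum_{n\ge1}d_n$, where $d_n$ raises $(h,q)$ by $(n,2n-2)$ \cite[Section 6]{be}. The filtration by $h$ gives a spectral sequence whose $E^2$-term is odd Khovanov homology. From $E^2$ on it is a link invariant, and on $E^2$ the isomorphisms are those of the Reidemeister moves \cite[Section 9]{be}. In the unreduced complex, $\psi$ is the exterior product of all Seifert circles.

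\begin{corollary}
The class $\psi$ is a permanent cycle in Beier's spectral sequence. On every page $E^2,E^3,\dots,E^\infty$, the image of $\psi(T_r)$ has infinite order and the image of $\psi(T'_r)$ is zero.
\end{corollary}

\begin{proof}
The spectral sequence does not depend on the orientations of the arcs, and the isomorphisms for a change of orientation act on $E^2$ as in (E1). So we may number the Seifert circles and let the arc of each positive crossing point from the smaller number to the larger.

By the definition of $d$, the product of all circles of a state is mapped non-trivially only by configurations of the types $\mathrm B_n$ and $\mathrm D_{p,q}$. Each of these contains a closed directed path of arcs. With our orientations there is no such path at the oriented state. Hence $d\psi=0$.

For $n\ge2$ the differential on $E^n$ raises $q$. By Theorem~\ref{main}, $\psi(T_r)$ lies in the lowest quantum degree in which $E^2$ is non-zero. So no multiple of it is hit by a differential, and it keeps its infinite order. The class $\psi(T'_r)$ is already zero on $E^2$.
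\end{proof}

Thus the transverse class is effective on every page of the integral spectral sequence. In Szab\'o's spectral sequence over $\Z/2\Z$, the classes of $T_r$ and $T'_r$ are both zero on every page from $E^2$ on.

\end{document}
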